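\documentclass[a4paper,10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\swapnumbers
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}[defn]{Example}
\newtheorem{setup}[defn]{}
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lem}[defn]{Lemma}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\toto}{\rightrightarrows}
\DeclareMathOperator{\Bis}{Bis}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\an}{an}
\DeclareMathOperator{\supp}{supp}

\begin{document}
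\title{Automatic smoothness and finite order for representations of bisection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Amiri and Schmeding recovered the representations of a Lie groupoid with enough bisections from the joint smooth, local and semi-linear representations of its bisection group. We remove the assumptions of smoothness and of enough bisections whenever the base has positive dimension. If all orbits have positive dimension, we also remove locality: every semi-linear representation of rank $r$ which covers the canonical action comes from a groupoid of jets of order $r+1$, and this order is optimal for $r\geq 2$. For the same groupoids we prove that every abstract action of the bisection group by diffeomorphisms of a finite-dimensional manifold is smooth. Our continuity argument applies to actions by $C^1$-diffeomorphisms of non-compact manifolds. It therefore goes beyond Hurtado's theorem even for diffeomorphism groups.
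\end{abstract}

\tableofcontents

\section*{Introduction and statement of results}
\addcontentsline{toc}{section}{Introduction and statement of results}

A representation $\phi$ of a Lie groupoid $\cG=(G\toto M)$ on a vector bundle $E\to M$ induces a representation $\rho_\phi$ of the bisection group $\Bis(\cG)$ on the sections of $E$. Kosmann-Schwarzbach and Mackenzie \cite{KSM} raised the problem of expressing the smoothness of such representations in terms of bisections alone. Amiri and Schmeding gave an answer based on the Lie group structure of $\Bis(\cG)$. By \cite[Theorem B]{AS}, the representation $\rho_\phi$ on the space $\Gamma_c(E)$ of compactly supported sections is joint smooth, semi-linear and local. If a bisection passes through every arrow (``enough bisections''), they recover $\phi$ from these properties. In this article we show that smoothness is forced by the algebraic structure, and we determine the representations which appear when locality is dropped.

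To state the results, assume $\dim M\geq 1$ and let $H$ be an open subgroup of $\Bis(\cG)$, for instance the whole group or its identity component $\Bis_0(\cG)$. By \cite[Proposition 2.7]{AS}, a \emph{semi-linear representation} $\rho$ of $H$ on $\Gamma_c(E)$ amounts to a homomorphism $H\to\Aut(E)$, $\sigma\mapsto F_\sigma$, of abstract groups. If $F_\sigma$ covers $\mu_\sigma\in\Diff(M)$, then
\[
\rho(\sigma)\xi=F_\sigma\circ\xi\circ\mu_\sigma^{-1}.
\]
The same formula defines $\rho$ on the Fr\'echet space $\Gamma(E)$ of all smooth sections. We say that $\rho$
\begin{itemize}
\item is \emph{joint smooth} on one of these spaces if $(\sigma,\xi)\mapsto\rho(\sigma)\xi$ is smooth,
\item \emph{covers the canonical action} if $\mu$ is the usual action of bisections on $M$,
\item is \emph{local} if $\sigma(x)=1_x$ implies that $F_\sigma$ fixes the fibre $E_x$ pointwise.
\end{itemize}
The second condition is used in the proof of \cite[Proposition 3.9]{AS}. It has to be read as a hypothesis of the converse in \cite[Theorem B]{AS}, because the trivial representation is joint smooth, semi-linear and local.

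Our first result assumes none of the three conditions. Write $H_K$ for the group of elements of $H$ supported in $K\subseteq M$.\medskip

\textbf{Theorem A} \emph{Assume that all orbits of $\cG$ have positive dimension. Let $N$ be a finite-dimensional manifold and $1\leq p\leq\infty$. Every group homomorphism $H\to\Diff^p(N)$ is continuous on $H_K$ for each compact $K\subseteq M$. If $p=\infty$, the action $H\times N\to N$ is smooth. In particular, every semi-linear representation of $H$ is joint smooth on $\Gamma(E)$.}\medskip

The hypothesis is sharp. If $\dim G>\dim M$ and one orbit has dimension zero, then $\Bis_0(\cG)$ has a discontinuous semi-linear representation (Example \ref{ex:wild}). For non-compact $M$, smoothness on $\Gamma(E)$ was left open in \cite[Remark 3.7]{AS} even for the representations $\rho_\phi$.

Locality is not automatic, as the action of $\Diff(M)$ on vector fields shows. To account for such examples we construct Lie groupoids $\cJ^k_H\toto M$ with a local diffeomorphism to the jet groupoid $J^k\cG$. An arrow of $\cJ^k_H$ is a pair of a point and a bisection, taken up to isotopies which fix the $k$-jet at that point. Put
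\[
k(1)=1,\qquad k(r)=r+1\quad\text{for } r\geq2 .
\]

\textbf{Theorem B} \emph{Assume that all orbits of $\cG$ have positive dimension, and let $E$ have rank $r$. The semi-linear representations of $H$ on $\Gamma_c(E)$ which cover the canonical action correspond bijectively to the smooth representations of $\cJ^{k(r)}_H$ on $E$. All of them are joint smooth on $\Gamma_c(E)$ and on $\Gamma(E)$. The bound $k(r)$ is optimal for every rank $r$ and every dimension of $M$.}\medskip

For general groupoids a weak form of locality suffices. Call $\rho$ \emph{weakly local} if $F_\sigma$ fixes $E_x$ pointwise whenever $\sigma$ is joined to the unit by an isotopy with compact support in $M\setminus\{x\}$. Let $\cG_H$ be the open subgroupoid of $\cG$ whose arrows are the $\sigma(x)$ with $\sigma\in H$ and $x\in M$.\medskip

\textbf{Theorem C} \emph{Let $\cG$ be any Lie groupoid with $\dim M\geq1$, and let $\rho$ be a semi-linear representation of $H$ which covers the canonical action.}
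\begin{enumerate}[(a)]
\item \emph{If $\rho$ is weakly local, then it is joint smooth on $\Gamma(E)$ and locally of finite order (Definition \ref{def:order}).}
\item \emph{$\rho$ is local if and only if $\rho=\rho_\phi$ for a smooth representation $\phi$ of $\cG_H$. In this case $\phi$ is unique, and $\rho$ is joint smooth on $\Gamma_c(E)$ and on $\Gamma(E)$.}
\end{enumerate}

Having enough bisections means that $\cG_{\Bis(\cG)}=\cG$. So part (b) is the converse in \cite[Theorem B]{AS} with two hypotheses removed. It fails if $M$ is a point, since Lie groups have discontinuous representations. Local representations which are not assumed to cover the canonical action are treated in Corollary \ref{cor:dichotomy}.

Apart from \cite{AS}, the closest earlier results concern the pair groupoid, whose bisection group is $\Diff(M)$. Hurtado \cite[Theorem 1.2]{Hur} proved that homomorphisms between identity components of groups of compactly supported $C^\infty$-diffeomorphisms are continuous on each $\Diff_K(M)$. Chen and Mann \cite[Section 1.2]{CM} record the corresponding statement for actions by diffeomorphisms of lower regularity as open. Theorem A proves it for every regularity $p\geq1$, with no condition on supports in $N$. We make no claim about actions by homeomorphisms, or about acting groups of finite differentiability.

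Theorems B and C(a) extend the theory of natural vector bundles to Lie groupoids. Finiteness of the order and regularity for natural bundles are due to Palais and Terng \cite{PT,Ter} and to Epstein and Thurston \cite{ET}. Gauge-natural bundles are treated in \cite{Eck,KMS}. In these theories dependence on germs is an axiom. Janssens \cite{Jan} dispensed with it for lifts of the Lie algebra of vector fields, and \cite{BR} contains an algebraic counterpart. Our estimate of the order is a reduction to the classical computation with formal vector fields on the line. We claim no novelty for that computation.

The proof of Theorem A starts from the diagonal argument and commutator trick which Rosendal and Solecki \cite{RS}, Rosendal \cite{Ros} and Mann \cite{Mann} used for homeomorphism groups. In the smooth category these give control only near certain points of $M$. We observe that the remaining points form a countable invariant set, which must be empty. The step from there to smoothness adapts ideas of Bochner and Montgomery \cite{BM}. The deepest result we quote is Herman's theorem on circle diffeomorphisms, in the form given by Haller, Rybicki and Teichmann \cite{HRT}.

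Section \ref{sec:prelim} fixes notation and constructs the groupoids $\cJ^k_H$. In Section \ref{sec:comm} we write small bisections as products of boundedly many small commutators, using a result on leafwise diffeomorphisms from Appendix \ref{app}. Theorem A is proved in Section \ref{sec:auto}, and Theorems B and C in Section \ref{sec:reps}.

\section{Bisection groups and groupoids of jets}\label{sec:prelim}

We first collect the facts on bisections which we need. For Lie groupoids and Lie algebroids we refer to \cite{Mac}.

\begin{setup}[Conventions]
Finite-dimensional manifolds are Hausdorff and second countable, with the sole exception of the arrow spaces of the groupoids $\cJ^k_H$. Vector bundles are real and of constant rank, and $E$ always has rank $r\geq 1$. In infinite dimensions smoothness is understood in the sense of Bastiani, as in \cite{AS}. The space $\Gamma(E)$ carries the compact open $C^\infty$-topology, and $\Gamma_c(E)$ is the locally convex direct limit of the Fr\'echet spaces $\Gamma_K(E)$ of sections supported in a compact set $K$. The group $\Diff^p(N)$ carries the topology of locally uniform $C^p$-convergence of maps and their inverses. It is a Polish group.

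The groupoid $\cG$ has source $\alpha$ and target $\beta$, and $m=\dim M\geq1$. Its Lie algebroid $A=\ker T\alpha|_M$ has rank $d$ and anchor $\an\colon A\to TM$. The bracket is that of the right invariant vector fields $X^R$ on $G$. All orbits have positive dimension if and only if $\an_x\neq0$ for all $x\in M$. A representation of a Lie groupoid over $M$ on $E$ is a smooth morphism over $\id_M$ to the frame groupoid $\Phi(E)$.
\end{setup}

\begin{setup}[Bisections]
A \emph{bisection} is a smooth section $\sigma$ of $\alpha$ such that $\sigma_M=\beta\circ\sigma$ is a diffeomorphism. The \emph{canonical action} is $\sigma.x=\sigma_M(x)$, and the product is $(\sigma\tau)(x)=\sigma(\tau.x)\tau(x)$. (The isomorphism $\sigma\mapsto\sigma\circ\sigma_M^{-1}$ leads to the convention of \cite{AS}.)

We call $\sigma$ \emph{trivial at $x$} if $\sigma(x)=1_x$. The closure of the set where $\sigma$ is not trivial is its \emph{support}. If $\sigma(x)=\tau(x)$, then $\tau^{-1}\sigma$ is trivial at $x$. Two bisections commute if at every point at least one of them is trivial.

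For compact $K$, let $\Bis_K$ be the group of bisections supported in $K$, with the $C^\infty$-topology. Put $L_\sigma(g)=\sigma(\beta(g))g$. The map $\sigma\mapsto L_\sigma$ identifies $\Bis_K$ with the closed subgroup of all $f\in\Diff(G)$ which preserve $\alpha$, commute with right translations and fix $\beta^{-1}(M\setminus K)$ pointwise. Hence $\Bis_K$ and its open subgroup $H_K$ are Polish groups. For $X\in\Gamma_K(A)$, the flow of $X^R$ is $L_{\exp(tX)}$ for a one-parameter group $\exp(tX)$ in $H_K$. This element depends continuously on $(t,X)$.
\end{setup}

\begin{setup}[The Lie group structure]
We use the Lie group structure on $\Bis(\cG)$ from \cite[Proposition A]{AS}. Its charts are those of a manifold of sections \cite[Section 10]{Mic}. Choose a diffeomorphism $\Psi$ from $A$ onto an open neighbourhood of $M$ in $G$ which maps $A_x$ into $\alpha^{-1}(x)$, sends $0_x$ to $1_x$, and has the identity as fibre derivative at $0_x$. Then $X\mapsto\Psi(X):=\Psi\circ X$ is a diffeomorphism from a convex open zero-neighbourhood $\Omega\subseteq\Gamma_c(A)$ onto an open identity neighbourhood. We write $\theta\colon T\Bis(\cG)\to\Gamma_c(A)$ for the right Maurer--Cartan form. It is smooth and satisfies $\theta(\dot\sigma_t)=\partial_s|_{s=t}\,\sigma_s\sigma_t^{-1}$.
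\end{setup}

\begin{defn}
Let $O\subseteq M$ be open.
\begin{enumerate}[(a)]
\item An \emph{isotopy in $O$} is a smooth family $(\sigma_t)_{t\in[0,1]}$ in $\Bis_K$ with $\sigma_0=1$, for some compact $K\subseteq O$. The endpoints of these isotopies form a group $\Bis_0(O)$.
\item A \emph{null sequence in $O$} is a sequence which converges to $1$ in $\Bis_K$ for some compact $K\subseteq O$. We disregard finitely many terms. The null sequences in $O$ form a group $\cS(O)$ under termwise multiplication.
\end{enumerate}
If $O$ is not mentioned, then $O=M$.
\end{defn}

The group $\Bis_0(M)$ is open and connected, so it equals $\Bis_0(\cG)$ and lies in $H$. A null sequence in $O$ has the form $\Psi(X_n)$ with $X_n\to0$ in some $\Gamma_K(A)$, $K\subseteq O$. In particular its terms eventually lie in $\Bis_0(O)$. For every bisection $\tau$ we have $\tau\cS(O)\tau^{-1}=\cS(\tau.O)$.

\begin{lem}\label{lem:frag}
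\begin{enumerate}[\upshape(a)]
\item If $O$ is the union of open sets $O_i$, then the groups $\cS(O_i)$ generate $\cS(O)$.
\item Let $K_1,K_2,\ldots$ be disjoint compact subsets of a compact set $K$. There are zero-neighbourhoods $\Omega_i\subseteq\Gamma_{K_i}(A)\cap\Omega$ such that $\sum_iX_i$ converges to an element of $\Gamma_K(A)\cap\Omega$ whenever $X_i\in\Omega_i$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $X_n\to0$ in $\Gamma_K(A)$ with $K\subseteq O$. Choose functions $\chi_1,\ldots,\chi_l$, each compactly supported in some $O_i$, whose sum is $1$ on $K$. Put $\tau_{n,j}=\Psi((\chi_1+\cdots+\chi_j)X_n)$. The null sequence $(\tau_{n,j-1}^{-1}\tau_{n,j})_n$ is supported in $\supp\chi_j$. The product of these sequences is $(\Psi(X_n))_n$.

(b) Choose increasing norms $\|\cdot\|_i$ defining the topology of $\Gamma_K(A)$, such that the closed unit ball of $\|\cdot\|_1$ lies in $\Omega$. Define $\Omega_i$ by $\|X\|_i<2^{-i}$.
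\end{proof}

\subsection*{Jets up to isotopy}
\addcontentsline{toc}{subsection}{Jets up to isotopy}

Let $J^k\cG$ be the Lie groupoid of $k$-jets of local bisections, so that $J^0\cG=\cG$.

\begin{defn}
For $k\geq 0$ and $x\in M$, let $I^k_x$ be the group of endpoints of isotopies $(\sigma_t)$ with $j^k_x\sigma_t=j^k_x1$ for all $t$. Let $\cJ^k_H$ be the quotient of $H\times M$ in which $(\sigma,x)$ and $(\tau,x)$ are identified if $\tau^{-1}\sigma\in I^k_x$. Since $\tau I^k_x\tau^{-1}=I^k_{\tau.x}$, the rules
\[
\alpha[\sigma,x]=x,\qquad\beta[\sigma,x]=\sigma.x,\qquad[\sigma,\tau.x]\,[\tau,x]=[\sigma\tau,x]
\]
make $\cJ^k_H$ a groupoid over $M$.
\end{defn}

\begin{prop}\label{prop:J}
The groupoid $\cJ^k_H$ is a Lie groupoid, possibly not Hausdorff or second countable, in such a way that
\begin{enumerate}[\upshape(a)]
\item the quotient map $H\times M\to\cJ^k_H$ is smooth and has a smooth local section near every arrow,
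\item the morphism $\cJ^k_H\to J^k\cG$, $[\sigma,x]\mapsto j^k_x\sigma$, is a local diffeomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
Given $x\in M$, choose $X_1,\ldots,X_l\in\Gamma_c(A)$ whose $k$-jets form a frame of $J^kA$ over an open set $O\ni x$. Put $s(v)=\Psi(\sum_i v_iX_i)$ for $v$ in a small open ball $V\subseteq\R^l$ around $0$. For every $\sigma\in H$, the map
\begin{equation}\label{eq:jetchart}
V\times O\to J^k\cG,\qquad (v,y)\mapsto j^k_y(\sigma s(v))
\end{equation}
is a diffeomorphism onto an open set.

\paragraph{Step 1:} \emph{Let $\nu_1\in I^k_x$. If $(\nu,y)$ is close enough to $(\nu_1,x)$ and $j^k_y\nu=j^k_y1$, then $\nu\in I^k_y$.}
Choose an isotopy $(\nu_t)$ ending at $\nu_1$ with trivial $k$-jets at $x$, and write $\nu=\nu_1\Psi(X)$. The isotopy $\nu_t'=\nu_t\Psi(tX)$ ends at $\nu$. If $(X,y)$ is close to $(0,x)$, then $j^k_y\nu'_t$ is close to $j^k_x1$, uniformly in $t$. Hence $j^k_y\nu_t'=j^k_ys(v(t))$ for a smooth curve $v$ with $v(0)=v(1)=0$. The isotopy $s(v(t))^{-1}\nu'_t$ ends at $\nu$ and has trivial $k$-jets at $y$.

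\paragraph{Step 2:} \emph{An atlas.}
The maps $\kappa(v,y)=[\sigma s(v),y]$ are injective by \eqref{eq:jetchart}, and their images cover $\cJ^k_H$. Suppose $[\tau_0,y_0]=\kappa(v_0,y_0)$. For $(\tau,y)$ near $(\tau_0,y_0)$, the equation $j^k_y\tau=j^k_y(\sigma s(v))$ determines $v$ as a smooth function of $(\tau,y)$. Step 1, applied at $y_0$ to $\tau^{-1}\sigma s(v)$, gives $[\tau,y]=\kappa(v,y)$ near $(\tau_0,y_0)$. Thus $(\tau,y)\mapsto\kappa^{-1}[\tau,y]$ has an open domain and is smooth.

Each $\kappa$ is the composite of a smooth map into $H\times M$ with the quotient map. Therefore the transition maps have open domains and are smooth. This gives an atlas satisfying (a) and (b). The groupoid operations are smooth by (a), because $H$ is a Lie group acting smoothly on $M$. Source and target are submersions by (b).
\end{proof}

For $k=0$, part (b) shows that the image $\cG_H$ of $\cJ^0_H$ is indeed open in $\cG$.

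\section{Commutators of small bisections}\label{sec:comm}

In this section the anchor is assumed to vanish nowhere. We split a small bisection into factors which move along single flows. For diffeomorphisms, decompositions of this kind were used in \cite{HT,HRT}.

\begin{prop}\label{prop:comm}
There is $q\in\N$ with the following property. Every open neighbourhood $O$ of a point $x\in M$ contains an open neighbourhood $O'$ of $x$ such that each element of $\cS(O')$ is a product of $q$ commutators of elements of $\cS(O)$.
\end{prop}

\begin{proof}
The complement of $\ker\an_x$ spans $A_x$. So we can choose $Y_1,\ldots,Y_d\in\Gamma_c(A)$ which form a basis at $x$ and satisfy $\an(Y_i)(x)\neq0$. Let $O_i\subseteq O$ be an open coordinate box around $x$, with coordinates $(u,z)\in\R\times\R^{m-1}$, in which $\an(Y_i)=\partial_u$. To a compactly supported diffeomorphism $h(u,z)=(u+f(u,z),z)$ of $O_i$ we assign the bisection
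\[
\iota_i(h)(y)=\exp(f(y)Y_i)(y),
\]
where $f$ is extended by zero. Then $\iota_i(h)_M=h$, and the flow property shows that $\iota_i$ is a homomorphism. It maps null sequences of such diffeomorphisms into $\cS(O)$. By Proposition \ref{prop:leaf}, each sequence obtained in this way is a product of $q_0$ commutators in $\cS(O)$, where $q_0$ depends only on $m$.

The map $e(t,y)=(\exp(t_dY_d)\cdots\exp(t_1Y_1))(y)$ from $\R^d\times M$ to $G$ is a local diffeomorphism at $(0,x)$, and $\alpha(e(t,y))=y$. Let $O'\subseteq\bigcap_iO_i$ be a small open neighbourhood of $x$. Let $(\sigma_n)\in\cS(O')$ be supported in the compact set $K\subseteq O'$. For large $n$ we have $\sigma_n(y)=e(t_{n,1}(y),\ldots,t_{n,d}(y),y)$, with functions $t_{n,i}$ which are supported in $K$ and tend to $0$ in $C^\infty$. Define null sequences by
\[
\sigma_{n,i}(y)=e(t_{n,1}(y),\ldots,t_{n,i}(y),0,\ldots,0,y),\qquad 0\leq i\leq d.
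\]
Then $\sigma_{n,i}\sigma_{n,i-1}^{-1}=\iota_i(h_{n,i})$, where $h_{n,i}$ belongs to the function $f=t_{n,i}\circ(\sigma_{n,i-1})_M^{-1}$. These functions are supported in $K$ and tend to $0$. Since $\sigma_{n,0}=1$ and $\sigma_{n,d}=\sigma_n$, the number $q=dq_0$ has the required property.
\end{proof}

\begin{cor}\label{cor:nolinear}
For every open $O\subseteq M$, every homomorphism $\lambda\colon\Bis_0(O)\to\GL(\R^r)$ is trivial.
\end{cor}

\begin{proof}
Let $x\in O$. Choose $\tau_0,\ldots,\tau_{r^2}\in\Bis_0(O)$ which move $x$ to distinct points. Choose an open neighbourhood $O_1\subseteq O$ of $x$ such that the sets $\tau_i.O_1$ are disjoint. For $\sigma,\sigma'\in\Bis_0(O_1)$ put $a_i=\lambda(\tau_i\sigma\tau_i^{-1})$ and $b_i=\lambda(\tau_i\sigma'\tau_i^{-1})$. Then $a_i$ commutes with $b_j$ for $i\neq j$. One of the $r^2+1$ matrices $a_i$, say $a_j$, is a linear combination of the others, so it also commutes with $b_j$. Hence $\lambda(\sigma)$ and $\lambda(\sigma')$ commute.

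By Proposition \ref{prop:comm}, $\lambda$ eventually kills every null sequence in some neighbourhood of $x$. By Lemma \ref{lem:frag}(a), it eventually kills every null sequence in $O$. Thus $\lambda$ is locally constant along isotopies in $O$, and hence trivial.
\end{proof}

\section{Automatic smoothness of actions}\label{sec:auto}

We first prove that actions of $H$ are continuous, and then that continuous actions are smooth. Only the first step uses the hypothesis on the orbits.

\subsection*{Continuity}
\addcontentsline{toc}{subsection}{Continuity}

Step 1 of the next proof, and the commutator identity in Step 2, are adapted from \cite{RS,Ros,Mann}.

\begin{prop}\label{prop:localcont}
Assume that the anchor vanishes nowhere. Let $\lambda\colon\Bis_0(\cG)\to Q$ be a homomorphism to a second countable topological group. For every identity neighbourhood $U\subseteq Q$ and every $x\in M$ there is an open set $O\ni x$ such that each $(\sigma_n)\in\cS(O)$ satisfies $\lambda(\sigma_n)\in U$ for large $n$.
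\end{prop}

\begin{proof}
Let $Z_U$ be the set of points $x$ at which the assertion fails for $U$.

\paragraph{Step 1:} \emph{Let $W\subseteq Q$ be an identity neighbourhood, and let $K_1,K_2,\ldots$ be disjoint compact subsets of a compact set. There is an index $i$ with the following property. If $\sigma_n\to1$ in $\Bis_{K_i}$, then for large $n$ there is $w_n\in\lambda^{-1}(W)$ which agrees with $\sigma_n$ on $K_i$ and is trivial outside $\bigcup_jK_j$.}

Let $P$ be the group of all $\tau\in\Bis_0(\cG)$ which are trivial outside $\bigcup_jK_j$ and agree on each $K_j$ with an element $p_j(\tau)$ of $\Bis_{K_j}$. The maps $p_j$ are homomorphisms. As $Q$ is second countable, $P$ is a union of sets $P_1,P_2,\ldots$ with $\lambda(P_i^{-1}P_i)\subseteq W$.

Suppose that there is no $i$ for which $p_i(P_i)$ is an identity neighbourhood in $\Bis_{K_i}$. With $\Omega_i$ as in Lemma \ref{lem:frag}(b), choose $X_i\in\Omega_i$ such that $\Psi(X_i)\notin p_i(P_i)$. Then $\Psi(\sum_iX_i)$ lies in $P$ but in no $P_i$, which is absurd. So $p_i(P_i)$ is an identity neighbourhood for some $i$. For large $n$, choose $v,v_n\in P_i$ with $p_i(v)=1$ and $p_i(v_n)=\sigma_n$. Put $w_n=v^{-1}v_n$.

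\paragraph{Step 2:} \emph{Each $Z_U$ is countable.}
Suppose that $Z_U$ is uncountable. Choose a symmetric identity neighbourhood $W$ with $W^{4q}\subseteq U$, where $q$ is as in Proposition \ref{prop:comm}. All but countably many points of $Z_U$ are condensation points. Hence there are disjoint compact sets $K_1,K_2,\ldots$ inside one compact set, such that the interior of each contains uncountably many points of $Z_U$. Let $i$ be the index given by Step 1. Inside $K_i$ choose disjoint compact sets $K_1',K_2',\ldots$ such that each $K'_j$ is a neighbourhood of a point $x_j\in Z_U$. Apply Step 1 to this family to get an index $j$, and let $O$ be the interior of $K'_j$.

Let $(a_n),(b_n)\in\cS(O)$. The first family provides elements $w_n$ for $(a_n)$, and the second provides elements $w_n'$ for $(b_n)$. Now $a_n^{-1}w_n$ is trivial on $K_i$, so it commutes with $w_n'$. Likewise $b_n^{-1}w_n'$ is trivial on $K'_j$, so it commutes with $a_n$. With $[g,h]=ghg^{-1}h^{-1}$ we obtain
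\[
[w_n,w_n']=[a_n,w_n']=[a_n,b_n].
\]
Thus $\lambda([a_n,b_n])\in W^4$ for large $n$. By Proposition \ref{prop:comm} there is an open set $O'\ni x_j$ such that every null sequence in $O'$ is eventually mapped into $W^{4q}\subseteq U$. This contradicts $x_j\in Z_U$.

\paragraph{Step 3:} \emph{Each $Z_U$ is empty.}
The set $Z=\bigcup_UZ_U$ is countable, since it suffices to let $U$ run through a countable neighbourhood base. If $O$ is suitable for $x$ and $\lambda(\tau)^{-1}U\lambda(\tau)$, then $\tau.O$ is suitable for $\tau.x$ and $U$. Hence $Z$ is invariant under $\Bis_0(\cG)$. Every orbit of this group contains a non-constant curve, so $Z$ is empty.
\end{proof}

The set $O$ depends on $U$, so this is not yet continuity. For groups of $C^1$-diffeomorphisms, however, one neighbourhood $U$ gives all the control needed near a given point.

\begin{prop}\label{prop:pointwise}
Assume that the anchor vanishes nowhere, and let $\lambda\colon H\to\Diff^1(N)$ be a homomorphism. Then $\lambda(\sigma_n)y\to y$ for every null sequence $(\sigma_n)$ and every $y\in N$.
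\end{prop}

\begin{proof}
Identify a neighbourhood of $y$ with a Euclidean space so that $y=0$. Let $U$ be the set of all $h\in\Diff^1(N)$ which map the ball $\{|v|\leq2\}$ into this neighbourhood and satisfy $|h(v)-v|<1$ and $\|Dh(v)-I\|<\frac12$ on that ball. Suppose $h,h^2,\ldots,h^k\in U$ and $|v|\leq1$. In the sum
\begin{equation}\label{eq:tele}
h^k(v)-v=\sum_{j=0}^{k-1}\big(h^j(h(v))-h^j(v)\big),
\end{equation}
each term differs from $h(v)-v$ by at most $\frac12|h(v)-v|$. Therefore $|h(v)-v|\leq2/k$.

Cover $M$ by open sets $O$ as in Proposition \ref{prop:localcont} for this $U$. All powers of a sequence $(\sigma_n)\in\cS(O)$ lie in $\cS(O)$. By the estimate above, $\lambda(\sigma_n)\to\id$ uniformly on the unit ball. In particular, $y_n\to y$ implies $\lambda(\sigma_n)y_n\to y$. This last property passes to products of null sequences, so by Lemma \ref{lem:frag}(a) it holds for every null sequence.
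\end{proof}

\subsection*{From continuity to smoothness}
\addcontentsline{toc}{subsection}{From continuity to smoothness}

In the next proposition $\cG$ is arbitrary.

\begin{prop}\label{prop:smooth}
Let $1\leq p\leq\infty$ and let $\lambda\colon H\to\Diff^p(N)$ be a homomorphism. Assume that there is a dense set of points $y\in N$ such that $\lambda(\sigma_n)y\to y$ for all null sequences. Then $\lambda$ is continuous on each $H_K$.

If $p=\infty$, then the action $H\times N\to N$ is smooth. Moreover, there is a continuous Lie algebra homomorphism $\Gamma_c(A)\to\Gamma(TN)$, $X\mapsto X_N$, such that
\begin{equation}\label{eq:ode}
\tfrac{d}{dt}\lambda(\sigma_t)y=\theta(\dot\sigma_t)_N\big(\lambda(\sigma_t)y\big)
\end{equation}
for every smooth family $(\sigma_t)$ in $H$ which is independent of $t$ outside a compact subset of $M$.
\end{prop}

\begin{proof}
Suppose $\sigma_n\to\sigma$ in $H_K$ and $\lambda(\sigma_n)\to h$. Then $\lambda(\sigma)^{-1}h$ fixes a dense set, so $h=\lambda(\sigma)$. Thus $\lambda|_{H_K}$ has a closed graph. A homomorphism of Polish groups with closed graph is Borel and hence continuous \cite[14.12 and 9.10]{Kec}. From now on let $p=\infty$.

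\paragraph{Step 1:} \emph{Derivatives at the identity.}
Let $(\sigma_t)$ be a smooth family in $H_K$ with $\sigma_0=1$ and $\dot\sigma_0=X$. We first note that
\begin{equation}\label{eq:trotter}
\sigma_{t_n}^{j_n}\to\exp(uX)\text{ in }H_K\qquad\text{if } t_n\searrow0,\ j_n\in\N\cup\{0\},\ j_nt_n\to u.
\end{equation}
Indeed, let $(f_t)$ be a smooth family of self-maps of a manifold with $f_0=\id$ and complete initial vector field. Then $f_{t_n}^{j_n}$ converges locally uniformly to the time-$u$ flow of that field. This is the convergence theorem for one-step methods \cite[Section II.3]{HNW}. Applying it to all iterated tangent maps of $L_{\sigma_t}$ gives \eqref{eq:trotter}.

Put $h_t=\lambda(\sigma_t)$ and $e_u=\lambda(\exp(uX))$, and let $B$ be a compact ball in a chart of $N$. Choose $s>0$ such that, for $0\leq u\leq s$, the set $e_u(B)$ lies in the chart and $\|De_u-I\|<\frac12$ on $B$. By \eqref{eq:trotter} and continuity, $h_t^j-e_{jt}\to0$ in $C^1(B)$ as $t\searrow0$, uniformly in $0\leq j\leq s/t$. For $y$ in the interior of $B$ and $k=\lfloor s/t\rfloor$, formula \eqref{eq:tele} gives
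\[
h_t^k(y)-y=\Big(t\sum_{j=0}^{k-1}\int_0^1Dh_t^j\big(y+w(h_t(y)-y)\big)\,dw\Big)\frac{h_t(y)-y}{t}.
\]
The left side tends to $e_s(y)-y$. The matrix in brackets tends to $\int_0^sDe_u(y)\,du$, which is invertible. Hence the following limit exists:
\begin{equation}\label{eq:BM}
X_N(y):=\lim_{t\searrow0}\frac{h_t(y)-y}{t}=\Big(\int_0^sDe_u(y)\,du\Big)^{-1}\big(e_s(y)-y\big).
\end{equation}
The right side shows that $X_N$ is a smooth vector field which depends only on $X$. The same $s$ and $B$ work for all sections close to $X$ in $\Gamma_K(A)$. So \eqref{eq:BM} also shows that $X\mapsto X_N$ is continuous from $\Gamma_K(A)$ to $\Gamma(TN)$.

\paragraph{Step 2:} \emph{Properties of $X\mapsto X_N$.}
Let $(\sigma_t')$ be a second family, with velocity $X'$ and images $h_t'$. Then $\sigma_t\sigma_t'$ has velocity $X+X'$, and
\[
h_th_t'(y)-y=\big(h_t(h_t'(y))-h_t(y)\big)+\big(h_t(y)-y\big).
\]
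As $Dh_t\to I$ locally uniformly, we get $(X+X')_N=X_N+X'_N$. Being additive and continuous on each $\Gamma_K(A)$, the map $X\mapsto X_N$ is linear and continuous on $\Gamma_c(A)$. Passing to the family $\sigma_{-t}$ shows that the limit in \eqref{eq:BM} is two-sided. We obtain \eqref{eq:ode} by applying this to $s\mapsto\sigma_{t+s}\sigma_t^{-1}$.

Conjugating $\exp(sX)$ by $\exp(tY)$ gives $\lambda(\exp(tY))_*X_N=(X_t)_N$, where $X_t^R=(L_{\exp(tY)})_*X^R$. By \eqref{eq:ode}, $\lambda(\exp(tY))$ is the flow of $Y_N$. Differentiating at $t=0$ yields $[X_N,Y_N]=[X,Y]_N$.

\paragraph{Step 3:} \emph{The action is continuous.}
Since each $\lambda(\sigma)$ is continuous, it suffices to prove continuity at a point $(1,y)$. Work in a chart around $y$ and let $\varepsilon>0$ be small. The sections $Y$ with $|Y_N|<\varepsilon$ on the closed $2\varepsilon$-ball around $y$ form a zero-neighbourhood in $\Gamma_c(A)$. The map $(t,X)\mapsto\theta(\partial_t\Psi(tX))$ is continuous on $[0,1]\times\Omega$ and vanishes for $X=0$. So for $X$ near $0$ and all $t$ it takes values in that neighbourhood. For such $X$, equation \eqref{eq:ode} shows that $\lambda(\Psi(X))$ maps the $\varepsilon$-ball around $y$ into the $2\varepsilon$-ball.

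\paragraph{Step 4:} \emph{The action is smooth.}
We prove by induction on $k$ that every action of $H$ by smooth diffeomorphisms which is continuous on all $H_K$ is of class $C^k$. The case $k=0$ is Step 3. Assume the claim for $k$, and put $\Lambda(\sigma,y)=\lambda(\sigma)y$.

Equation \eqref{eq:ode} applies to straight lines in the charts of $H$. Thus the partial derivative of $\Lambda$ in a direction $v\in T_\sigma H$ exists and equals $\theta(v)_N(\Lambda(\sigma,y))$. This is $C^k$ in $(v,y)$, because evaluation $\Gamma(TN)\times N\to TN$ is smooth. The partial derivative in the second variable is the action of $H$ on $TN$ by tangent maps. It is $C^k$ by the induction hypothesis applied to $TN$. Hence $\Lambda$ is $C^{k+1}$.
\end{proof}

\begin{lem}\label{lem:exp}
If the action $(\sigma,e)\mapsto F_\sigma(e)$ of a semi-linear representation is smooth, then the representation is joint smooth on $\Gamma(E)$.
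\end{lem}

\begin{proof}
The map $(\sigma,\xi,x)\mapsto F_\sigma(\xi(\mu_{\sigma^{-1}}(x)))$ is smooth. By the exponential law \cite{AlS}, a smooth map $P\times O\to\R^r$, with $P$ a locally convex manifold and $O\subseteq M$ open, induces a smooth map $P\to C^\infty(O,\R^r)$. Local trivialisations embed $\Gamma(E)$ as a closed subspace of a product of such function spaces, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem A]
Combine Propositions \ref{prop:pointwise} and \ref{prop:smooth}. For the last assertion take $N=E$ and apply Lemma \ref{lem:exp}.
\end{proof}

\begin{ex}[Zero-dimensional orbits]\label{ex:wild}
Suppose $d\geq1$ and $\an_x=0$. Then $\Bis_0(\cG)$ fixes $x$, and $\sigma\mapsto\sigma(x)$ is a homomorphism to the identity component $L$ of the isotropy group at $x$. The Lie algebra of $L$ is $A_x\neq0$. Choose a smooth representation $\pi\colon L\to\GL(\R^l)$ with non-zero derivative. The adjoint representation will do if $L$ is not abelian, and a character with values in $\mathrm{SO}(2)$ otherwise.

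Let $\omega$ be a discontinuous field automorphism of $\C$, applied to matrices entrywise. It is unbounded on every real interval of positive length. The formula
\[
F_\sigma(y,v)=\big(\sigma.y,\ \omega(\pi(\sigma(x)))\,v\big)
\]
defines a semi-linear representation of $\Bis_0(\cG)$ on the sections of $M\times\C^l$, and it covers the canonical action. It is discontinuous along $\exp(tX)$ whenever $d\pi(X(x))\neq0$.
\end{ex}

\section{Semi-linear representations and groupoids of jets}\label{sec:reps}

Unless stated otherwise, $\cG$ is arbitrary in this section, and $\rho$ is a semi-linear representation of $H$ which covers the canonical action. Write $c(\sigma,x)\colon E_x\to E_{\sigma.x}$ for the restriction of $F_\sigma$. Then $c(\sigma,x)$ is smooth in $x$, and
\begin{equation}\label{eq:cocycle}
c(\sigma\tau,x)=c(\sigma,\tau.x)\,c(\tau,x).
\end{equation}
Weak locality means that $c(\sigma,x)=\id$ for all $x$ and all $\sigma\in\Bis_0(M\setminus\{x\})$.

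\begin{defn}\label{def:order}
The representation $\rho$ has \emph{order at most $k$ at $x$} if $c(\sigma,x)=\id$ for all $\sigma\in I^k_x$. It has \emph{order at most $k$} if this holds at every point. It is \emph{locally of finite order} if each point has a neighbourhood on which this holds for a common $k$.
\end{defn}

Since $\Bis_0(M\setminus\{x\})\subseteq I^k_x$, a representation which is locally of finite order is weakly local. We now prove the converse.

\subsection*{Weakly local representations}
\addcontentsline{toc}{subsection}{Weakly local representations}

The next proof glues bisections along a convergent sequence of points, a device familiar from the theory of natural bundles \cite{ET,KMS}.

\begin{prop}\label{prop:weak}
If $\rho$ is weakly local, then $H$ acts smoothly on $E$.
\end{prop}

\begin{proof}
Call $x\in M$ \emph{good} if $c(\sigma_n,x)\to\id_{E_x}$ in $\Phi(E)$ for every null sequence. By Proposition \ref{prop:smooth} it suffices to show that the good points are dense. Suppose that a non-empty open set $O$ contains no good point. We may assume that $E$ is trivial over $O$, and we regard the values of $c$ over $O$ as matrices.

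\paragraph{Step 1:} \emph{For each $x\in O$ there is a null sequence with $\|c(\sigma_n,x)-I\|\geq\frac12$ for all $n$.}
Otherwise every null sequence eventually satisfies $\|c(\sigma_n,x)-I\|<\frac12$. Let $\mathcal C$ be the set of limits of those sequences $c(\sigma_n,x)$ which converge, where $(\sigma_n)$ is a null sequence. Since $x$ is not good, $\mathcal C$ contains a matrix $C\neq I$.

The set $\mathcal C$ is closed under multiplication. Indeed, given null sequences $(\sigma_n)$ and $(\tau_n)$, choose $l(n)\geq n$ with $\|c(\sigma_n,\tau_{l(n)}.x)-c(\sigma_n,x)\|<1/n$, and apply \eqref{eq:cocycle} to $\sigma_n\tau_{l(n)}$. Hence $\|C^k-I\|\leq\frac12$ for all $k$. Now $C^k-I=(\sum_{j<k}C^j)(C-I)$ gives $\frac12\geq\frac k2\|C-I\|$ for all $k$, a contradiction.

\paragraph{Step 2:} \emph{Gluing.}
Suppose $X,X'\in\Omega$ agree near $x$. Then $\Psi(tX')^{-1}\Psi(tX)$ is an isotopy in $M\setminus\{x\}$, so $c(\Psi(X),x)=c(\Psi(X'),x)$.

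Inside a compact subset of $O$ choose disjoint closed balls $K_i$ whose centres $x_i$ converge. Let $\Omega_i$ be as in Lemma \ref{lem:frag}(b). For even $i$, let $\Psi(Y_n)$ be a sequence as in Step 1 for $x_i$. Let $\chi$ be a function supported in $K_i$ and equal to $1$ near $x_i$. Put $X_i=\chi Y_n$, with $n$ so large that $X_i\in\Omega_i$. For odd $i$ put $X_i=0$. Then $\sigma=\Psi(\sum_iX_i)$ satisfies $\|c(\sigma,x_i)-I\|\geq\frac12$ for even $i$, and $c(\sigma,x_i)=I$ for odd $i$. This contradicts the continuity of $c(\sigma,\cdot)$.
\end{proof}

\begin{prop}\label{prop:order}
A weakly local representation is locally of finite order. If $\an_x\neq0$ for a dense set of points $x$, then it has order at most $k(r)$.
\end{prop}

\begin{proof}
By Propositions \ref{prop:weak} and \ref{prop:smooth}, each $X\in\Gamma_c(A)$ defines a vector field $X_E$ on $E$ with flow $F_{\exp(tX)}$. It is a linear vector field over $\an(X)$. Fix a linear connection on $E$, and let $P(X)$ be the horizontal lift of $\an(X)$ minus $X_E$. This field is vertical and linear, so it is a section of $\End(E)$.

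\paragraph{Step 1:} \emph{Reduction to the order of $P$.}
The map $P$ is linear, and weak locality gives $\supp P(X)\subseteq\supp X$. By Peetre's theorem \cite{Pee}, \cite[19.1]{KMS}, such a map is locally a differential operator of finite order with smooth coefficients.

Suppose that $P(X)(x)=0$ whenever $j^k_xX=0$. Let $(\sigma_t)$ be an isotopy with trivial $k$-jets at $x$. Then $j^k_x\theta(\dot\sigma_t)=0$, so $\theta(\dot\sigma_t)_E$ vanishes on $E_x$. By \eqref{eq:ode}, $c(\sigma_1,x)=\id$. Thus $\rho$ has order at most $k$ at $x$, and the first assertion follows.

For the second assertion it is enough to show that $P$ has order at most $k(r)$ at every point $x$ with $\an_x\neq0$. The coefficients of higher order then vanish on a dense set, and hence everywhere.

\paragraph{Step 2:} \emph{The estimate.}
Fix such a point $x$. Let $\mathcal A$ be the space of germs at $x$ of sections of $A$, and let $\mathfrak m$ be the ideal of germs of functions vanishing at $x$. For $X\in\mathfrak m\mathcal A$ we have $D(X):=P(X)(x)=-X_E|_{E_x}$. The bracket of linear vector fields on $E_x$ is the negative of the commutator. Hence $D\colon\mathfrak m\mathcal A\to\End(E_x)$ is a Lie algebra homomorphism. By Step 1 it vanishes on $\mathfrak m^j\mathcal A$ for large $j$.

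Let $u\in\mathfrak m$ and $Y\in\mathcal A$ be such that the function $\an(Y)u$ does not vanish at $x$. Dividing $Y$ by this function, we may assume $\an(Y)u=1$. The germs $e_i=u^{i+1}Y$, $i\geq0$, then satisfy
\[
[e_i,e_j]=(j-i)e_{i+j}.
\]
Almost all $D(e_i)$ vanish. So they span a solvable Lie algebra, and its derived algebra contains $D(e_i)$ for $i\geq1$. By Lie's theorem, the $D(e_i)$ with $i\geq 1$ are strictly upper triangular in some basis of $E_x\otimes\C$. For $r=1$ they are therefore zero. For $i\geq2$ we have $(i-2)!\,e_i=\operatorname{ad}(e_1)^{i-2}e_2$. Thus $D(e_i)$ is a linear combination of products of $i-1$ strictly upper triangular matrices, and it vanishes for $i\geq r+1$. In both cases
\[
D(u^jY)=0\qquad\text{for all } j>k(r).
\]
The pairs $(\eta,v)\in T_x^*M\times A_x$ with $\eta(\an_xv)\neq0$ are dense. Therefore the classes of the germs $u^jY$ span $\mathfrak m^j\mathcal A/\mathfrak m^{j+1}\mathcal A\cong S^jT_x^*M\otimes A_x$. Descending induction on $j$ shows that $D$ vanishes on $\mathfrak m^{k(r)+1}\mathcal A$, as required.
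\end{proof}

\subsection*{The correspondence with groupoid representations}
\addcontentsline{toc}{subsection}{The correspondence with groupoid representations}

\begin{prop}\label{prop:corr}
The formula $\phi[\sigma,x]=c(\sigma,x)$ defines a bijection between the semi-linear representations $\rho$ which cover the canonical action and have order at most $k$, and the smooth representations $\phi$ of $\cJ^k_H$ on $E$. Each such $\rho$ is joint smooth on $\Gamma_c(E)$ and on $\Gamma(E)$.
\end{prop}

\begin{proof}
Given $\phi$, the formula defines smooth bundle automorphisms $F_\sigma$, and these form a representation of order at most $k$. Conversely, let $\rho$ have order at most $k$. By \eqref{eq:cocycle}, $\phi$ is a well-defined morphism of groupoids. The map $c\colon H\times M\to\Phi(E)$ is smooth by Proposition \ref{prop:weak}, so $\phi$ is smooth by Proposition \ref{prop:J}(a). Lemma \ref{lem:exp} gives joint smoothness on $\Gamma(E)$.

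By \cite[Proposition 3.6]{AS}, the Lie group $\Bis(\Phi(E))$ acts smoothly on $\Gamma_c(E)$. It remains to show that the homomorphism $H\to\Bis(\Phi(E))$, $\sigma\mapsto c(\sigma,\cdot)$, is smooth near $1$. If $X,X'\in\Omega$ have the same $k$-jet at $x$, then $\Psi(X)^{-1}\Psi(X+t(X'-X))$ is an isotopy with trivial $k$-jets at $x$. Hence $c(\Psi(X),x)=f(j^k_xX)$ for a map $f$ defined on $\{j^k_xX\mid X\in\Omega,\ x\in M\}\subseteq J^kA$. Frames as in the proof of Proposition \ref{prop:J} give smooth local sections of $(X,x)\mapsto j^k_xX$ through every point. So the domain of $f$ is open and $f$ is smooth. The map $j^k\colon\Gamma_c(A)\to\Gamma_c(J^kA)$ is continuous and linear, and postcomposition with $f$ is smooth by \cite[Corollary 10.14]{Mic}. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\rho$ cover the canonical action. The group $\Bis_0(M\setminus\{x\})$ acts linearly on $E_x$, and by Corollary \ref{cor:nolinear} it acts trivially. So $\rho$ is weakly local. It has order at most $k(r)$ by Proposition \ref{prop:order}, and Proposition \ref{prop:corr} applies. Optimality is shown in Example \ref{ex:sharp}.
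\end{proof}

\begin{proof}[Proof of Theorem C]
Part (a) follows from Propositions \ref{prop:weak} and \ref{prop:order} and Lemma \ref{lem:exp}.

For (b), a representation $\phi$ of $\cG_H$ induces the local representation $\rho_\phi$ given by $c(\sigma,x)=\phi(\sigma(x))$, and this formula determines $\phi$. Conversely, a local representation has order $0$. By Proposition \ref{prop:corr} it is joint smooth on both spaces and comes from a smooth representation of $\cJ^0_H$. Locality and \eqref{eq:cocycle} show that $c(\sigma,x)$ depends only on $\sigma(x)$. The groupoid representation therefore descends to $\cG_H$. It is smooth there because $\cJ^0_H\to\cG_H$ is a surjective local diffeomorphism.
\end{proof}

\begin{ex}[The bound is attained]\label{ex:sharp}
Let $\cG$ be the product of the pair groupoid of $\R$ with the unit groupoid of $\R^{m-1}$. Its bisections are the diffeomorphisms $(u,z)\mapsto(g(u,z),z)$ of $\R^m$. With $w=u-u_0$, define
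\[
E_{(u_0,z)}=w^{-1}\R[[w]]\,\big/\,\big(\R\oplus w^r\R[[w]]\big).
\]
The classes of $w^{-1}$ and of $w^j$, $1\leq j\leq r-1$, form a frame of a bundle $E$ of rank $r$. Bisections act by substituting the Taylor series of $g(\cdot,z)^{-1}$. This gives a semi-linear representation which covers the canonical action.

Let $r\geq2$, and take a compactly supported multiple of $\partial_u$ which equals $u^{r+1}\partial_u$ near $0$. Its time-$t$ flow lies in $I^r_0$ and sends $w^{-1}\in E_0$ to $w^{-1}+tw^{r-1}$. So the order is exactly $r+1$. For $r=1$ we use $u\partial_u$ instead. Its flow lies in $I^0_0$ and multiplies $w^{-1}$ by $e^t$, so the order is exactly $1$.
\end{ex}

\begin{ex}[Ordinary jets do not suffice]
Let $\cG$ be the pair groupoid of the $2$-torus $M$. Then $\Diff(M)$ acts on $E=M\times H_1(M,\R)$ by $F_\sigma(x,v)=(\sigma(x),\sigma_*v)$. This representation has order $0$. However, a Dehn twist supported away from $x$ acts non-trivially on $E_x$. So the representation does not come from any $J^k\cG$.
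\end{ex}

Theorem A also controls local representations whose action on the base is not prescribed.

\begin{cor}\label{cor:dichotomy}
Assume that $M$ is connected and that all orbits of $\cG$ have positive dimension. Every local semi-linear representation of $H$ is either trivial on $\Bis_0(\cG)$ or equal to $\rho_\phi$ for a smooth representation $\phi$ of $\cG_H$.
\end{cor}

\begin{proof}
By Theorem A the action $\mu$ on $M$ is smooth. Let $X\mapsto X_M$ be its infinitesimal action from Proposition \ref{prop:smooth}. If $X(x)=0$, then $\exp(tX)$ is trivial at $x$, so $X_M(x)=0$ by locality. Hence $X_M=b\circ X$ for a bundle morphism $b\colon A\to TM$. Expanding $b[X,fY]=[bX,f\,bY]$ for $f\in C^\infty(M)$ gives
\[
\big((\an(X)-bX)f\big)\,bY=0 .
\]
At each point, therefore, $b_x=0$ or $b_x=\an_x$. These conditions define disjoint closed sets, so one of them holds on all of $M$.

If $b=0$, then $\Bis_0(\cG)$ acts trivially on $M$ by \eqref{eq:ode}. It then acts trivially on each fibre by Corollary \ref{cor:nolinear}.

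If $b=\an$, then \eqref{eq:ode} gives $\mu_\tau=\tau_M$ for $\tau\in\Bis_0(\cG)$. This subgroup is normal, so for $\sigma\in H$ the diffeomorphism $\sigma_M^{-1}\mu_\sigma$ commutes with all these $\tau_M$. Given two distinct points, some $\tau_M$ fixes the first and moves the second. Hence $\mu_\sigma=\sigma_M$, and Theorem C(b) applies.
\end{proof}

\subsection*{Functoriality}
\addcontentsline{toc}{subsection}{Functoriality}

Let $\mathsf{SRep}(H)$ be the category of semi-linear representations which cover the canonical action, with the $C^\infty(M)$-linear intertwiners as morphisms. The $C^\infty(M)$-linear maps $\Gamma_c(E)\to\Gamma_c(E')$ are exactly the bundle morphisms $E\to E'$ over $\id_M$. Such a map intertwines two representations if and only if it intertwines the maps $c(\sigma,x)$. Proposition \ref{prop:corr} and Theorem B therefore give the following.

\begin{cor}
For every $k$, the category of representations of $\cJ^k_H$ is equivalent to the full subcategory of $\mathsf{SRep}(H)$ formed by the objects of order at most $k$. If all orbits of $\cG$ have positive dimension, these subcategories exhaust $\mathsf{SRep}(H)$.
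\end{cor}

\appendix
\section{Small leafwise diffeomorphisms}\label{app}

A diffeomorphism of $\R\times\R^{m-1}$ is called \emph{leafwise} if it has the form $(u,z)\mapsto(u+f(u,z),z)$. We call $f$ its \emph{displacement}. Let $\cD$ be the group of sequences of leafwise diffeomorphisms which are supported in a common compact set and tend to $\id$ in the $C^\infty$-topology. As before, we disregard finitely many terms. Any open coordinate box gives an isomorphic group.

\begin{prop}\label{prop:leaf}
There is $q_0\in\N$ such that every element of $\cD$ is a product of $q_0$ commutators in $\cD$.
\end{prop}

Perfectness of groups of leaf preserving diffeomorphisms is due to Rybicki \cite{Ryb}. For results which control the size of the factors, see \cite{HRT} and, for one-manifolds, \cite{EM}. We need non-compact one-dimensional leaves together with parameters, so we give a proof. It reduces the problem to the circle by a version of Mather's rolling-up construction \cite{Mat}. On the circle we use the following consequence of Herman's theorem.

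\begin{setup}[{\cite[Proposition 1]{HRT}}]\label{herman}
In every $C^\infty$-neighbourhood of $0$ there are vector fields $\xi_1,\xi_2,\xi_3$ on $S^1$ with the following property. There are smooth maps $s_1,s_2,s_3$ from an identity neighbourhood of $\Diff(S^1)$ to $\Diff(S^1)$ such that $s_i(\id)=\id$ and
\[
g=[s_1(g),\exp\xi_1]\,[s_2(g),\exp\xi_2]\,[s_3(g),\exp\xi_3].
\]
\end{setup}

\begin{proof}[Proof of Proposition \ref{prop:leaf}]
Let $T(u,z)=(u+1,z)$, and use the maximum norm for $z$. We introduce two more groups of sequences of leafwise diffeomorphisms. In both, the displacements $f_n$ tend to $0$ uniformly with all derivatives, and they vanish for $|z|\geq R$ with some $R$ independent of $n$.
\begin{itemize}
\item In $\cD_{\mathrm{per}}$, the $f_n$ are $1$-periodic in $u$.
\item In $\widehat\cD$, the number $R$ can be chosen so that $f_n(u,z)=0$ for $u\geq R$ and $f_n(u-1,z)=f_n(u,z)$ for $u\leq-R$.
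\end{itemize}
Taking the periodic part near $u=-\infty$ is a homomorphism $\widehat\cD\to\cD_{\mathrm{per}}$ with kernel $\cD$. It is onto, as one sees by multiplying displacements with a cut-off function of $u$.

\paragraph{Step 1:} \emph{$\cD_{\mathrm{per}}$ is perfect.}
Regard an element as a sequence of smooth maps $g_n\colon\R^{m-1}\to\Diff(S^1)$ which equal $\id$ for $|z|\geq R$ and tend to the constant map $\id$. Let $\chi(z)$ be compactly supported and equal to $1$ for $|z|\leq R$. For each $k$ choose $\xi_{k,i}$ and $s_{k,i}$ as in \ref{herman}, such that $\xi_{k,i}\to0$ as $k\to\infty$. For fixed $k$ and large $n$ we have
\[
g_n(z)=\prod_{i=1}^3\big[s_{k,i}(g_n(z)),\exp(\chi(z)\xi_{k,i})\big].
\]
Moreover $s_{k,i}\circ g_n\to\id$ with all derivatives as $n\to\infty$. If $k=k_n$ tends to infinity slowly enough, all six entries define elements of $\cD_{\mathrm{per}}$.

\paragraph{Step 2:} \emph{$TsT^{-1}\equiv s$ modulo $[\cD,\cD]$ for every $s=(s_n)\in\cD$.}
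Let $g_t$ be the flow of a compactly supported multiple of $\partial_u$, chosen so that $g_1=T$ on the supports of all $s_n$. Put $s_{n,t}=g_ts_ng_t^{-1}$ and $h_{n,k}=s_{n,0}\,s_{n,1/k}\cdots s_{n,(k-1)/k}$. Then $g_{1/k}h_{n,k}g_{1/k}^{-1}=s_n^{-1}h_{n,k}s_{n,1}$, and so
\[
Ts_nT^{-1}=s_{n,1}=h_{n,k}^{-1}\,s_n\,g_{1/k}\,h_{n,k}\,g_{1/k}^{-1}.
\]
For fixed $k$ we have $h_{n,k}\to\id$. If $k=k_n$ tends to infinity slowly enough, both $(h_{n,k_n})$ and $(g_{1/k_n})$ lie in $\cD$. The claim follows.

\paragraph{Step 3:} \emph{For $a\in\widehat\cD$, the element $\delta(a)=a^{-1}TaT^{-1}$ lies in $[\cD,\cD]$.}
The sequences $a$ and $TaT^{-1}$ have the same periodic part, so $\delta(a)\in\cD$. Furthermore $\delta(ab)=b^{-1}\delta(a)b\,\delta(b)$. On a given element of $\cD$, conjugation by an element of $\widehat\cD$ agrees with conjugation by a suitable cut-off of it, and this cut-off lies in $\cD$. Hence $\delta$ induces a homomorphism $\widehat\cD\to\cD/[\cD,\cD]$. By Step 2 it factors through $\cD_{\mathrm{per}}$, and by Step 1 it is trivial.

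\paragraph{Step 4:} \emph{$\cD$ is perfect.}
Let $s\in\cD$ be supported in $(-R,R)^m$ with $R\in\N$. We may assume that all displacements are bounded by $\frac12$. Then $s_nT$ increases $u$ by at least $\frac12$, and it agrees with $T$ for $u\geq R$. So the sequence $T^{-k}(s_nT)^k$ is locally eventually constant in $k$. Call its limit $a_n$.

We have $Ta_nT^{-1}=a_ns_n$. In particular the displacement of $a_n$ is periodic for $u\leq-R$. It vanishes for $u\geq R$ and for $|z|\geq R$. On the set $\{u\geq-R-1\}$ the limit is attained at $k=4R+2$, so there $a_n\to\id$ uniformly with all derivatives. By periodicity this holds everywhere. Thus $a\in\widehat\cD$ and $s=\delta(a)$, and Step 3 applies.

\paragraph{Step 5:} \emph{The number of commutators is bounded.}
Suppose that for each $k$ some $s^{(k)}\in\cD$ is not a product of $k$ commutators. Conjugation by a dilation is an automorphism of $\cD$, so we may assume that all $s^{(k)}$ are supported in $[-1,1]^m$. Fix a metric for the $C^\infty$-topology on the diffeomorphisms supported in this cube. After deleting finitely many terms, all terms of $s^{(k)}$ lie within $1/k$ of $\id$.

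Any enumeration of the double sequence $(s^{(k)}_n)_{k,n}$ is then an element of $\cD$. By Step 4 it is a product of $l$ commutators for some $l$. Restricting to the terms with $k=l$ writes $s^{(l)}$ as a product of $l$ commutators, a contradiction.
\end{proof}

\end{document}
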